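\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Gam}{\mathsf{\Gamma}}
\newcommand{\Cd}{\dot C^\infty}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
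\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Multiplicities of resonances and scattering poles]{Multiplicities of resonances and scattering poles\\ of rank one locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue and Hilgert compared quantum resonances and scattering poles for convex-cocompact quotients of the classical symmetric spaces of rank one. They left out a sequence of exceptional spectral parameters and compared residues only at simple poles. We give the comparison for all rank one spaces, including the octonionic hyperbolic plane, at all spectral parameters and for poles of any order. Away from the non-negative integers and finitely many negative integers, the boundary value map identifies the full polar parts of the resolvent and the scattering matrix. At the remaining points we determine the discrepancy exactly, and an example shows that it does occur.
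\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected non-compact simple Lie group of real rank one with finite center, and let $X=G/K$ be its Riemannian symmetric space. The exceptional group $F_4^{-20}$ is allowed. We scale the metric so that the reduced positive root $\alpha_0$ has length one. The half-sum of the positive roots then becomes a number $\rho>0$.

Consider a torsion-free discrete subgroup $\Gamma\subset G$ with limit set $\Lambda\subset\partial X$, domain of discontinuity $\Omega=\partial X\setminus\Lambda$ and critical exponent $\delta_\Gamma\le2\rho$. Our standing hypothesis is that $\Gamma$ is convex-cocompact but not cocompact. Thus $\bY:=\Gamma\backslash(X\cup\Omega)$ is a compact manifold with interior $Y:=\Gamma\backslash X$ and non-empty boundary $B:=\Gamma\backslash\Omega$.

Write $\Delta$ for the positive Laplacian, on $X$ or on $Y$, and put
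\[
P(\lambda):=\Delta-\rho^2+\lambda^2 .
\]
The resolvent $R_\lambda:=P(\lambda)^{-1}$ on $L^2(Y)$ is holomorphic for $\Re\lambda>\max(0,\delta_\Gamma-\rho)$, see \cite{Co90}. The poles of its continuation are the \emph{quantum resonances}. The \emph{scattering matrix} $S_\lambda$ acts on $C^\infty(B)$ and relates the two leading terms at $B$ of a solution of $P(\lambda)w=0$. Its poles are the \emph{scattering poles}. Bunke and Olbrich \cite{BO00,BO12} continued both families meromorphically to $\C$. Their method does not cover $G=F_4^{-20}$ when $\delta_\Gamma\ge\rho$.

For trivial $\Gamma$ the two kinds of poles were compared by Hansen, Hilgert and Parthasarathy \cite{HHP19}. The closest predecessor of this paper is the work \cite{DH25} of Delarue and Hilgert on classical $G$. It identifies the resonances with the scattering poles outside the physical half-plane, except on the set $-\frac12\N_0$. If both families have a simple pole at a point outside this set, it also identifies the images of the residues. Three questions remain open there: the group $F_4^{-20}$, the exceptional parameters, and poles of higher order.

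For real hyperbolic, and more generally asymptotically hyperbolic, manifolds the multiplicities were compared by Guillop\'e and Zworski \cite{GZ97}, Borthwick and Perry \cite{BP02}, and Guillarmou \cite{Gu05}. The last remaining points were settled in the convex-cocompact case by Guillarmou and Naud \cite[Prop.~2.1]{GN06}. These results use the Gohberg--Sigal theory \cite{GS71} of a renormalized scattering matrix, which in that setting is a Fredholm family with poles of finite rank. This property already fails for complex hyperbolic space (Remark~\ref{rem:complex}). The complex hyperbolic resolvent and scattering matrix are studied in \cite{EMM91,GSB08}; see also \cite{Cu26} and the references there. We know of no comparison of multiplicities at higher order poles or exceptional parameters for non-trivial $\Gamma$ beyond the real hyperbolic case.

To state our result we attach to a meromorphic operator family $A_\lambda$ its \emph{polar module} $\Pol_{\lambda_0}(A)$. This is the space of principal parts at $\lambda_0$ of the functions $A_\lambda e_\lambda$ with $e_\lambda$ holomorphic. It records the order of the pole, its multiplicity $m_A(\lambda_0):=\dim\Pol_{\lambda_0}(A)$, and all partial multiplicities. For a simple pole it is the image of the residue. For $k\in\N=\{1,2,\dots\}$ let $\cE_k$ be the $L^2$-eigenspace of $\Delta$ on $Y$ for the eigenvalue $\rho^2-k^2$. Note that $\cE_k=0$ for $k>\delta_\Gamma-\rho$. The following summarizes Proposition~\ref{prop:res} and Theorem~\ref{main}.

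\medskip
\noindent{\bf Theorem.} {\it For every $G$ of rank one, $R_\lambda$ and $S_\lambda$ are meromorphic on $\C$, and the poles of $R_\lambda$ have finite rank. If $\lambda_0\notin\Z$, or if $\lambda_0=-k$ with $\cE_k=0$, the boundary value map is an isomorphism
\[
\Pol_{\lambda_0}(R)\cong\Pol_{\lambda_0}(S).
\]
In particular, the two poles have the same order and the same partial multiplicities.

At the other points the following holds. We have $m_R(0)=\operatorname{rank}(1+S_0)$. For $k\in\N$ we have $\Res_kS=p_k+\Pi_k$, where $p_k$ is a locally determined differential operator and $\Pi_k$ has rank $m_R(k)=\dim\cE_k$. Finally,
\[
m_R(-k)-m_S(-k)=\dim\cE_k-\dim\Pi_k(\ker p_k)+\dim\Pi_k(\ker(p_k+\Pi_k))\ \ge 0 .
\]}
\medskip

The condition $\cE_k=0$ cannot be dropped: Example~\ref{ex} exhibits a negative integer that is a resonance but not a scattering pole. In the real hyperbolic case the theorem gives back the formula of \cite{Gu05,GN06} (Corollary~\ref{cor}).

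The proof has two parts. First we continue the operation of averaging over $\Gamma$ by means of a transfer operator on $C^\infty(\bX)$. This replaces the embedding into a larger symmetric space used in \cite{BO00}. The tools are the expansion property of convex-cocompact groups, as in Sullivan \cite{Su85}, and Ruelle's bound on the essential spectral radius of a transfer operator \cite{Ru89}. For other dynamical approaches to Poincar\'e series and zeta functions see \cite{DR24,GLW26}. Second, we express $\Pol_{\lambda_0}(R)$ through the boundary values of holomorphic families of formal solutions. This step uses Green's formula and unique continuation, but no Fredholm property of $S_\lambda$. The construction of $S_\lambda$ from formal solutions and the shape of $\Res_kS$ follow Graham and Zworski \cite{GrZ03}; see \cite{GSB08} for the complex case. The statement at $\lambda_0=0$ has its real hyperbolic model in \cite{GZ97,PP01}. We treat only the Laplacian on functions.

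\section{Setup}\label{sec:setup}

\subsection{The ball model}
Let $m_1,m_2$ be the multiplicities of $\alpha_0,2\alpha_0$. Then $n:=\dim X=1+m_1+m_2$ and $\rho=\frac{m_1}2+m_2$. Either $m_2=0$, or $m_2\in\{1,3,7\}$ and $m_1$ is even. We abbreviate
\[
s_\pm:=\tfrac12(\rho\pm\lambda).
\]

We use the projective ball model, which exists for all four families of spaces \cite[\S19]{Mo73}. In it $X$ is the open unit ball of $\R^n$ with base point $o=0$. The curves $t\mapsto(\tanh t)\xi$, $|\xi|=1$, are unit speed geodesics, and $G$ acts smoothly on the closed ball $\bX$. With $u(y):=1-|y|^2=\cosh^{-2}d(o,y)$ one has
\begin{equation}\label{eq:dist}
\cosh^2d(y,y')=\frac{\Psi(y,y')}{u(y)u(y')},\qquad \Psi(y,y')\ge(1-y\cdot y')^2 .
\end{equation}
Here $\Psi$ is a real polynomial, and equality holds if $m_2=0$. The cocycle $j(g,y):=u(gy)/u(y)$ is smooth and positive on $G\times\bX$.

In geodesic polar coordinates
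\[
-\Delta=\partial_t^2+\big((m_1+m_2)\coth t+m_2\tanh t\big)\partial_t+\frac{L_1}{\sinh^2t}+\frac{L_2}{\sinh^22t},
\]
where $L_1,L_2$ are differential operators of order at most two on the sphere and $L_1$ has non-zero second order symbol. With $\vartheta=u\partial_u$ this reads
\begin{equation}\label{eq:lap}
\Delta=-4\vartheta^2+4\rho\vartheta+u\Big(4\vartheta^2+2(1-m_2)\vartheta-\frac{4L_1+uL_2}{4(1-u)}\Big).
\end{equation}
The Riemannian volume is $u^{-\rho-1}dy$.

We give $\bY$ the smooth structure induced by $\bX$. We fix a boundary defining function $x$ on $\bY$ and a collar $[0,\varepsilon)\times B$ with first coordinate $x$. Functions on $\bY$ are identified with their lifts, so $x/u$ is smooth and positive on $X\cup\Omega$. By \eqref{eq:lap}, for $F\in C^\infty(\bY)$ and $\sigma\in\C$,
\begin{equation}\label{eq:ind}
P(\lambda)(x^\sigma F)=x^\sigma\Big(\big(\lambda^2-(2\sigma-\rho)^2\big)F+xD_\sigma F\Big).
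\end{equation}
Here $D_\sigma$ is a second order operator whose coefficients are smooth on $\bY$ and polynomial in $\sigma$. Along $B$ its second order part is that of $-(u/x)L_1$. In the collar the volume is $\frac12x^{-\rho-1}dx\,d\mu_x$ with a smooth family of positive densities $\mu_x$ on $B$. We put
\[
H:=C^\infty(B),\qquad \langle f,g\rangle:=\int_Bfg\,d\mu_0 .
\]
The symbols $\Cd(\bX)$ and $\Cd=\Cd(\bY)$ denote the smooth functions vanishing to infinite order at the boundary. We call such functions \emph{flat}. Finally, we fix $\chi\in C_c^\infty(X\cup\Omega)$ with $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$.

\subsection{Meromorphic families and their polar modules}
A family of continuous operators $A_\lambda:E\to F$ between Fr\'echet spaces is \emph{holomorphic} if $A_\lambda e$ is holomorphic for each $e\in E$. By the Banach--Steinhaus theorem such families can be composed. The family is \emph{meromorphic} if near each $\lambda_0$ it becomes holomorphic after multiplication by a power of $z:=\lambda-\lambda_0$. It is \emph{finitely meromorphic} if, in addition, all Laurent coefficients of negative index have finite rank. Products of finitely meromorphic families are finitely meromorphic.

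Let $\cO(F)\subset\cM(F)$ be the spaces of holomorphic and meromorphic $F$-valued germs at $\lambda_0$. Write $[v]\in\cM(F)/\cO(F)$ for the principal part of $v$. We often use the following fact, which is seen from the Laurent coefficients: if $F$ injects continuously into $F'$, then $\cM(F)\cap\cO(F')=\cO(F)$.

\begin{defn}
The \emph{polar module} of a meromorphic family $A$ at $\lambda_0$ is the $\C[z]$-module $\Pol_{\lambda_0}(A):=\{[Ae]\mid e\in\cO(E)\}$. Its dimension over $\C$ is the \emph{multiplicity} $m_A(\lambda_0)$.
\end{defn}

If $A$ is finitely meromorphic, then $\Pol_{\lambda_0}(A)\cong\bigoplus_i\C[z]/(z^{l_i})$ is finite-dimensional and does not change when $E$ is replaced by a dense subspace. The $l_i$ are the \emph{partial multiplicities}, and the largest of them is the order of the pole. If $A$ has a Gohberg--Sigal normal form, the numbers $-l_i$ are its negative exponents.

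\section{Resolvent kernels}

\subsection{The symmetric space}
Let $\Gam$ denote the gamma function. For $\Re\lambda>0$ the resolvent $R^X_\lambda$ of $X$ has the classical hypergeometric kernel (cf.\ \cite{MW00})
\begin{equation}\label{eq:kernel}
r_\lambda=\tau^{s_+}q_\lambda(\tau),\qquad \tau:=\cosh^{-2}d(y,y'),\qquad q_\lambda(\tau):=\sum_{l\ge0}c_l(\lambda)\tau^l,
\end{equation}
where
\[
c_l(\lambda)=\frac1{4\pi^{n/2}}\,\frac{\Gam(s_++l)\,\Gam\big(s_++l+\frac{1-m_2}2\big)}{l!\;\Gam(1+\lambda+l)} .
\]
Indeed, by \eqref{eq:lap} this is the radial solution that is square integrable at infinity, and it has the singularity of the Newton kernel.

\begin{lem}\label{lem:model}
The operators $u^{-s_+}R^X_\lambda:\Cd(\bX)\to C^\infty(\bX)$ form a finitely meromorphic family on $\C$ without poles in $\Re\lambda\ge0$. Moreover $R^X_\lambda P(\lambda)=1$ on $\Cd(\bX)$.
\end{lem}

\begin{proof}
On a compact set of parameters only finitely many $c_l$ have poles, and $c_l=O(l^{n/2-2})$ uniformly for the others. Hence $q_\lambda$ is holomorphic in $|\tau|<1$, and $r_\lambda$ is a meromorphic family of locally integrable kernels.

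Split $r_\lambda$ with a cutoff in $\tau$ into a part supported near the diagonal and a remainder. The first part is an invariant integrable kernel supported at bounded distance from the diagonal. It therefore commutes with $\Delta$ and preserves decay of order $O(u^\infty)$. By interior elliptic estimates, $h$ is flat if and only if $\Delta^lh=O(u^\infty)$ for all $l$. So this part acts on $\Cd(\bX)$, meromorphically in $\lambda$. The remainder is $u(y)^{s_+}$ times
\[
u(y')^{s_+}\Psi(y,y')^{-s_+}\,\tilde q_\lambda\big(u(y)u(y')/\Psi(y,y')\big)
\]
with $\tilde q_\lambda\in C^\infty([0,1])$. Since $\Psi(y,y')\ge u(y')^2/4$, each $y$-derivative of this expression is bounded on $\bX$ by a negative power of $u(y')$. The bounds are locally uniform in $\lambda$ once the poles are cleared. This proves meromorphy.

If $m_2=0$, the duplication formula shows that $c_l$ has at most simple poles, at points where $-2(s_++l)\in\N_0$. If $m_2>0$, a pole of the second gamma factor in the numerator forces $1+\lambda+l\in-\N$, so it is cancelled by the denominator. Then $c_l$ has at most simple poles, at points where $-(s_++l)\in\N_0$. Thus the residue of $r_\lambda$ is a polynomial in $\cosh d$ in the first case and in $\cosh^2d$ in the second. By \eqref{eq:dist} it is a kernel of finite rank. There are no poles in $\Re\lambda\ge0$. The last identity holds in $L^2$ for $\Re\lambda>0$ and persists by continuation.
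\end{proof}

\begin{lem}[Unique continuation]\label{lem:uc}
If $v\in\Cd(\bY)$ and $P(\lambda)v=0$ for some $\lambda\in\C$, then $v=0$.
\end{lem}

\begin{proof}
We may assume $\Re\lambda\ge0$. Pick $\xi\in\Omega$ and $\psi\in C_c^\infty(X\cup\Omega)$ equal to $1$ near $\xi$. Then $h:=P(\lambda)(\psi v)\in\Cd(\bX)$ vanishes near $\xi$, and $\psi v=R^X_\lambda h$. For $y$ near $\xi$ we get
\[
u(y)^{-s_+}v(y)=\int_Xu(y')^{s_+}\Psi(y,y')^{-s_+}q_\lambda\Big(\frac{u(y)u(y')}{\Psi(y,y')}\Big)h(y')\,d\mathrm{vol}(y').
\]
By \eqref{eq:dist}, $\Psi(\xi,\cdot)$ has a positive lower bound on $\supp h$. So the right side extends holomorphically to a complex neighborhood of $\xi$. The left side vanishes to infinite order at $\xi$. Hence $v$ vanishes on an open set, and being real analytic on $X$ it is zero.
\end{proof}

\subsection{Averaging over $\Gamma$}
Put $\Av v:=\sum_{\gamma\in\Gamma}v\circ\gamma$. Since $\delta_\Gamma\le2\rho$, the series $\Av(u^\sigma F)$ converges locally uniformly on $X$ if $F$ is bounded and $\Re\sigma>\rho$.

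\begin{prop}\label{prop:av}
There is a finitely meromorphic family $\Theta_\sigma:C^\infty(\bX)\to C^\infty(\bY)$, $\sigma\in\C$, such that $\Av(u^\sigma F)=x^\sigma\Theta_\sigma F$ whenever $\Re\sigma$ is large enough.
\end{prop}

\begin{proof}
Let $\xi\in\Lambda$, and let $a_t$ be the transvections along the ray from $o$ to $\xi$. Every limit point of a convex-cocompact group is conical \cite{Bow95}. So $\Gamma$ contains elements $\gamma=a_tg$ with $t$ arbitrarily large and $g$ in a fixed compact subset of $G$. The differential of $a_t$ at its fixed point $\xi$ has eigenvalues in $\{e^{-t},e^{-2t}\}$, and $j(a_t,\xi)=e^{-2t}$. Therefore the Euclidean norm $\|D\gamma\|$ and $j(\gamma,\cdot)$ are as small as we like at $\gamma^{-1}\xi$. By compactness there are open sets $O_1,\dots,O_r\subset\bX$ covering $\Lambda$ and $\gamma_1,\dots,\gamma_r\in\Gamma$ with
\begin{equation}\label{eq:contr}
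\|D\gamma_i\|\le\tfrac12\quad\text{and}\quad j(\gamma_i,\cdot)\le\tfrac12\qquad\text{on }\gamma_i^{-1}O_i .
\end{equation}
Choose $\chi_i\in C_c^\infty(O_i;[0,1])$ such that $\chi_0:=1-\sum_{i=1}^r\chi_i$ vanishes near $\Lambda$. Define
\[
\mathbf L_\sigma F:=\sum_{i=1}^rj(\gamma_i,\cdot)^\sigma\,(\chi_iF)\circ\gamma_i,\qquad
\Theta^0_\sigma F:=x^{-\sigma}\Av(u^\sigma\chi_0F).
\]
The last sum is locally finite on $X\cup\Omega$, so $\Theta_\sigma^0:C^\infty(\bX)\to C^\infty(\bY)$ is entire. We have $u^\sigma\mathbf L_\sigma F=\sum_i(u^\sigma\chi_iF)\circ\gamma_i$, and $\Av$ does not see composition with $\gamma_i$. Hence
\begin{equation}\label{eq:cobound}
\Av\big(u^\sigma(1-\mathbf L_\sigma)F\big)=x^\sigma\Theta^0_\sigma F\qquad(\Re\sigma>\rho).
\end{equation}
It suffices to show that $(1-\mathbf L_\sigma)^{-1}$ exists on $C^\infty(\bX)$ for large $\Re\sigma$ and is finitely meromorphic on $\C$. Then $\Theta_\sigma:=\Theta^0_\sigma(1-\mathbf L_\sigma)^{-1}$ has the required properties.

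Let $\|F\|_N:=\sum_{l\le N}\sup\|D^lF\|$, where $D^lF$ carries the norm of a multilinear form. For $|\sigma|\le M$ the chain rule and \eqref{eq:contr} give
\[
\|\mathbf L_\sigma F\|_N\le C_M2^{-N}\|F\|_N+C_{M,N}\|F\|_{N-1},
\]
with $C_M$ independent of $N$. Choose $N_0$ with $C_M2^{-N_0}\le\frac12$. For $N\ge N_0$ and $\theta\in[0,1]$ we obtain
\[
\|F\|_N\le2\|(1-\theta\mathbf L_\sigma)F\|_N+2C_{M,N}\|F\|_{N-1}.
\]
The inclusion $C^N(\bX)\subset C^{N-1}(\bX)$ is compact, so $1-\theta\mathbf L_\sigma$ has finite-dimensional kernel and closed range. The index of a semi-Fredholm operator is a homotopy invariant \cite[IV.5]{Ka}. Thus $1-\mathbf L_\sigma$ is Fredholm of index zero on $C^N(\bX)$.

For $\Re\sigma>0$ the norm of $\mathbf L_\sigma$ on $C^0(\bX)$ is at most $r2^{-\Re\sigma}$. So for large $\Re\sigma$ the operator $1-\mathbf L_\sigma$ is injective, and hence invertible on $C^N(\bX)$ for all large $N$. Take $M$ so large that the disc $|\sigma|<M$ contains such a point. By the analytic Fredholm theorem \cite{GS71}, $(1-\mathbf L_\sigma)^{-1}$ is finitely meromorphic in this disc on each $C^N(\bX)$, $N\ge N_0$. These inverses are restrictions of the one on $C^{N_0}(\bX)$. Their poles, orders and ranks are therefore bounded by those for $N_0$, and the claim follows on $\bigcap_NC^N(\bX)$. Since $M$ was arbitrarily large, we are done.
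\end{proof}

\begin{prop}\label{prop:res}
The operators $x^{-s_+}R_\lambda:\Cd(\bY)\to C^\infty(\bY)$ extend to a finitely meromorphic family on $\C$. At $k\in\N$ the resolvent has at most a simple pole, and $2k\Res_kR$ is the orthogonal projection onto $\cE_k$. In particular $\cE_k$ is a finite-dimensional subspace of $x^{(\rho+k)/2}C^\infty(\bY)$.
\end{prop}

\begin{proof}
For $h\in\Cd(\bY)$ consider
\begin{equation}\label{eq:Rformula}
v:=x^{s_+}\,\Theta_{s_+}\big(u^{-s_+}R^X_\lambda(\chi h)\big).
\end{equation}
For large $\Re\lambda$ we have $v=\Av R_\lambda^X(\chi h)$, so $P(\lambda)v=h$. Also $v\in x^{s_+}C^\infty(\bY)\subset L^2(Y)$. As $\Delta$ is essentially self-adjoint, $v=R_\lambda h$. The first claim now follows from Lemma~\ref{lem:model} and Proposition~\ref{prop:av}. By the identity theorem the continuation agrees with the $L^2$-resolvent on $\{\Re\lambda>0\}\setminus(0,\rho]$. By the spectral theorem, $(\lambda^2-k^2)R_\lambda$ converges strongly to the projection onto $\cE_k$ as $\lambda\to k$ vertically. This gives the remaining claims.
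\end{proof}

From now on $R_\lambda$ is regarded as a family $\Cd\to C^\infty(Y)$. The \emph{boundary value map} is $\beta_\lambda(x^{s_+}F):=F|_B$. For $h\in\cO(\Cd)$, the germ $Rh$ is holomorphic if and only if $x^{-s_+}Rh$ is holomorphic in $C^\infty(\bY)$. So we get a well-defined map of $\C[z]$-modules
\begin{equation}\label{eq:beta}
\beta:\Pol_{\lambda_0}(R)\to\cM(H)/\cO(H),\qquad[R_\lambda h_\lambda]\mapsto[\beta_\lambda R_\lambda h_\lambda].
\end{equation}

\begin{rem}
For $\lambda_0\ne0$ take $\eta=\lambda_0^2-\lambda^2$ as local parameter. From $(P(\lambda_0)-\eta)R_\lambda=1=R_\lambda(P(\lambda_0)-\eta)$ one sees that the polar part of $R_\lambda$ is $\sum_{l\ge1}\eta^{-l}P(\lambda_0)^{l-1}A$, with $A$ commuting with $P(\lambda_0)$. So $\Pol_{\lambda_0}(R)$ is isomorphic to the space $\im A$ of generalized resonant states. Hence $m_R(\lambda_0)$ is the usual multiplicity of the resonance, and the partial multiplicities are the sizes of the Jordan blocks of $\Delta$ on $\im A$.
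\end{rem}

\section{Scattering matrices}

\subsection{Formal solutions}
Let $F\in C^\infty(\bY)$ have Taylor series $\sum_lx^lF_l$ in the collar. By \eqref{eq:ind}, $P(\lambda)(x^{s_+}F)$ is flat if and only if
\begin{equation}\label{eq:rec}
4l(l+\lambda)F_l=\sum_{i<l}D_{l,i}(\lambda)F_i\qquad(l\ge1).
\end{equation}
Here the $D_{l,i}(\lambda)$ are differential operators of order at most two on $B$, polynomial in $\lambda$. The second order part of $D_{l,l-1}$ is that of $-(u/x)L_1$.

For $\lambda\notin-\N$ the solution is $F_l=t_l(\lambda)F_0$, where $t_l(\lambda)$ is a differential operator of order $2l$ with at most simple poles at $-1,\dots,-l$. In particular:
\begin{equation}\label{eq:flat}
\text{if $\lambda\notin-\N$, $P(\lambda)(x^{s_+}F)\in\Cd$ and $F|_B=0$, then $F\in\Cd$.}
\end{equation}
We define
\[
p_k:=\Res_{\lambda=-k}t_k(\lambda)\qquad(k\in\N).
\]
Its symbol of order $2k$ is a non-zero multiple of the $k$-th power of the symbol of $(u/x)L_1$. So $p_k$ has infinite rank.

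\begin{lem}\label{lem:formal}
Let $M>\rho$ be a non-integer. There is a meromorphic family $U_\lambda:H\to C^\infty(\bY)$, $|\lambda|<M$, with $U_\lambda f|_B=f$, such that $V_\lambda:=x^{s_+}U_\lambda$ makes $P(\lambda)V_\lambda$ a meromorphic family $H\to\Cd$. Its poles are simple and lie in $-\N$. The residue of $U_\lambda$ at $-k$ takes values in $x^kC^\infty(\bY)$, and
\begin{equation}\label{eq:resV}
\Res_{-k}V=V_k\,p_k+Z_k\quad\text{with a continuous operator }Z_k:H\to\Cd .
\end{equation}
\end{lem}

\begin{proof}
This is Borel's lemma with linear dependence on $f$. Let $A=1+\Delta_B$ for some Riemannian metric on $B$, and let $\psi\in C_c^\infty((-1,1))$ equal $1$ near $0$. For small $\varepsilon_l>0$ put
\[
U_\lambda f:=\sum_{l\ge0}x^l\,\psi(xA/\varepsilon_l)\,t_l(\lambda)f .
\]
The $l$-th term is smooth, is supported in the collar, and has Taylor series $x^lt_l(\lambda)f$. For $i<l$ we have $\partial_x^i\big(x^l\psi(xA/\varepsilon_l)\big)=(\varepsilon_l/A)^{l-i}\psi_{l,i}(xA/\varepsilon_l)$ with a bounded function $\psi_{l,i}$. Multiply by $\prod_{k<M}(\lambda+k)$ to clear the poles. Then the $i$-th $x$-derivative of the $l$-th term has Sobolev norm of order $q$ on $B$ at most $C_{l,i,q}\,\varepsilon_l^{l-i}\|f\|_{H^{q+2i}}$, uniformly in $x$ and $|\lambda|\le M$. Choose $\varepsilon_l\le1$ with $C_{l,i,q}\varepsilon_l\le2^{-l}$ for all $i,q<l$. The series then converges in $C^\infty(\bY)$, and $P(\lambda)V_\lambda f$ is flat by \eqref{eq:rec}.

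The residue of $U_\lambda f$ at $-k$ is $x^k(p_kf+O(x))$. Hence $\Res_{-k}Vf$ lies in $x^{(\rho+k)/2}C^\infty(\bY)$ and has leading coefficient $p_kf$. It is mapped into $\Cd$ by $P(-k)=P(k)$. Now \eqref{eq:flat} with $\lambda=k$ gives \eqref{eq:resV}.
\end{proof}

\subsection{The scattering matrix and Green's formula}
Let $\lambda\notin\Z$ and $|\lambda|<M$. We call $w\in C^\infty(Y)$ \emph{admissible} if
\[
w=x^{s_-}F_-+x^{s_+}F_+\ \text{ with }F_\pm\in C^\infty(\bY),\qquad P(\lambda)w\in\Cd .
\]
The exponents $s_\pm+l$, $l\in\N_0$, are pairwise distinct. So $w$ determines the Taylor series of $F_\pm$, and $P(\lambda)$ maps each of the two summands into $\Cd$. We call $(f,g):=(F_-|_B,F_+|_B)$ the \emph{data} of $w$. By \eqref{eq:flat}, $w$ is admissible with data $(f,g)$ if and only if
\begin{equation}\label{eq:adm}
w=V_{-\lambda}f+V_\lambda g+r\qquad\text{with }r\in\Cd .
\end{equation}

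\begin{defn}
The \emph{Eisenstein operator} and the \emph{scattering matrix} are the meromorphic families
\[
E_\lambda:=V_{-\lambda}-R_\lambda P(\lambda)V_{-\lambda},\qquad S_\lambda:=-\beta_\lambda R_\lambda P(\lambda)V_{-\lambda}.
\]
\end{defn}

Thus $E_\lambda f$ is an admissible solution of $P(\lambda)w=0$ with data $(f,S_\lambda f)$.

\begin{lem}\label{lem:basic}
Let $\lambda\notin\Z$, and let $w,w'$ be admissible with data $(f,g)$ and $(f',g')$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\lambda$ is not a resonance, then
\begin{equation}\label{eq:key}
w-R_\lambda P(\lambda)w=E_\lambda f,\qquad\beta_\lambda R_\lambda P(\lambda)w=g-S_\lambda f .
\end{equation}
In particular $E_\lambda f$ is the only admissible solution with first datum $f$. So $E_\lambda$ and $S_\lambda$ do not depend on the choices in Lemma~\ref{lem:formal} and are meromorphic on $\C$.
\item We have
\begin{equation}\label{eq:green}
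\int_Y\big(w'P(\lambda)w-wP(\lambda)w'\big)=2\lambda\big(\langle g,f'\rangle-\langle f,g'\rangle\big)=:\omega\big((f,g),(f',g')\big).
\end{equation}
\end{enumerate}
Moreover, $R_\lambda$ and $S_\lambda$ are symmetric for the bilinear pairings on $Y$ and $B$, we have $S_{-\lambda}S_\lambda=1$, and $S_\lambda$ has no poles on $i\R$.
\end{lem}

\begin{proof}
(a) The identities $R_\lambda P(\lambda)V_\lambda g=V_\lambda g$ and $R_\lambda P(\lambda)r=r$ hold in $L^2$ for $\rho<\lambda<M$, hence everywhere by continuation. Together with \eqref{eq:adm} they give the first formula. The second follows by comparing data.

(b) Inserting \eqref{eq:ind} into $2\,\nabla a\cdot\nabla b=a\Delta b+b\Delta a-\Delta(ab)$ gives
\[
\nabla x\cdot\nabla(x^\sigma F)=x^{\sigma+1}(4\sigma F+xF')\qquad\text{with }F'\in C^\infty(\bY).
\]
By the divergence theorem, the integral over $\{x>\varepsilon\}$ equals
\[
\frac12\varepsilon^{-\rho-1}\int_{x=\varepsilon}\big(w'\,\nabla x\cdot\nabla w-w\,\nabla x\cdot\nabla w'\big)\,d\mu_\varepsilon=\varepsilon^\lambda a_+(\varepsilon)+\varepsilon^{-\lambda}a_-(\varepsilon)+a_0(\varepsilon).
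\]
Here $a_\pm,a_0$ are smooth up to $\varepsilon=0$, and $a_0(0)$ is the right side of \eqref{eq:green}. The integral over $\{x>\varepsilon\}$ differs from the one over $Y$ by $O(\varepsilon^\infty)$. Since $\lambda\notin\Z$, comparing constant terms proves (b).

Symmetry follows by applying (b) to $R_\lambda h,R_\lambda h'$ and to $E_\lambda f,E_\lambda f'$. The function $E_\lambda f$ is also admissible for $-\lambda$, with data $(S_\lambda f,f)$. So (a) gives $S_{-\lambda}S_\lambda=1$. Likewise $\overline{S_\lambda f}=S_{\bar\lambda}\bar f$. Hence $S_\lambda$ preserves the $L^2$-norm for generic $\lambda\in i\R$, which rules out poles on $i\R$.
\end{proof}

\subsection{Comparing conventions}
The parameter $\zeta$ of \cite{DH25} is $\zeta=i\|\alpha_0\|\lambda$. There the scattering matrix is $\mathrm{res}\circ J_\lambda\circ\mathrm{ext}$, where $J_\lambda=\hat J_\lambda/c(\lambda)$ is the Knapp--Stein operator divided by the Harish-Chandra $c$-function (written in our parameter). The extension map $\mathrm{ext}$ is the transpose of the push-down $\pi_*$ of \cite[\S4]{BO00}. We check that this is our $S_\lambda$. Changing $x$ only composes $S_\lambda$ on both sides with entire invertible multiplication operators, and we ignore such factors.

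First let $\Gamma$ be trivial and $x=u$, and write $E^X_\lambda,S^X_\lambda$ for the resulting families. For generic $\lambda$ the Poisson transform of a $K$-finite function $\varphi$ has a convergent expansion in powers of $e^{-2t}$ with leading terms $e^{(\lambda-\rho)t}c(\lambda)\varphi$ and $e^{-(\lambda+\rho)t}\hat J_\lambda\varphi$; see \cite[\S6]{BO00} or \cite{HHP19}. So it is admissible, and Lemma~\ref{lem:basic}(a) and density give $S_\lambda^X=4^{-\lambda}J_\lambda$.

For general $\Gamma$ we have $\Theta_\sigma(uF)=x\Theta_{\sigma+1}F$. So $\Theta_\sigma$ induces a finitely meromorphic family $\Theta^\partial_\sigma:C^\infty(\partial X)\to H$. The push-down also satisfies the boundary version of \eqref{eq:cobound}, so $\Theta^\partial_{s_+}=\pi_*$ for large $\Re\lambda$. In particular, Proposition~\ref{prop:av} continues $\mathrm{ext}$ for the spherical principal series of $F_4^{-20}$ as well.

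Now let $f\in H$, put $\varphi:=(x/u)^{s_-}\chi f\in C_c^\infty(\Omega)$, and write $E^X_\lambda\varphi=u^{s_-}F_-+u^{s_+}F_+$. The Taylor coefficients of $F_-$ are supported in $\supp\varphi$. After moving a flat function into $F_+$ we may assume $F_-\in C_c^\infty(X\cup\Omega)$. For large generic $\lambda$, the function $\Av E^X_\lambda\varphi$ is then an admissible solution on $Y$ with data $(f,\Theta^\partial_{s_+}S^X_\lambda\varphi)$. Therefore
\[
S_\lambda f=\Theta^\partial_{s_+}S^X_\lambda\varphi .
\]
On the other hand, $\mathrm{ext}f$ is the sum of the $\Gamma$-translates of $\varphi$ and $J_\lambda$ is equivariant. So $\mathrm{res}\,J_\lambda\,\mathrm{ext}f=\pi_*J_\lambda\varphi$, and the two definitions agree.

\section{Comparing the polar parts}

We fix $\lambda_0\in\C$ and $M>\max(\rho,|\lambda_0|)$. We write $z=\lambda-\lambda_0$, $\cO=\cO(H)$ and $\cM=\cM(H)$, and we drop $\lambda$ from the notation for germs of operator families.

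\subsection{Boundary values of holomorphic families}
An \emph{admissible germ} is a germ of the form \eqref{eq:adm} with $f,g\in\cM$ and $r\in\cM(\Cd)$. By \eqref{eq:flat}, $Rh$ is an admissible germ with data $(0,\beta Rh)$ for every $h\in\cM(\Cd)$. Similarly $Ef$ is an admissible germ with data $(f,Sf)$. The identities \eqref{eq:key} and \eqref{eq:green} hold for admissible germs.

We call an admissible germ \emph{holomorphic} if it is so with values in $C^\infty(Y)$. It is then also holomorphic in $x^{-N}C^0(\bY)$ for large $N$, and $Pw\in\cO(\Cd)$. Consequently $\int_Ywh$ is holomorphic for every $h\in\cO(\Cd)$. Let
\[
\cA\subset\cM\oplus\cM
\]
be the module of data of holomorphic admissible germs. At the integers the two exponents interact, and $\cA$ is not $\cO\oplus\cO$.

\begin{lem}\label{lem:lattice}
For $f,g\in\cM$ we have $(f,g)\in\cA$ if and only if
\[
\begin{array}{ll}
f\in\cO,\quad g\in\cO&\text{for }\lambda_0\notin\Z,\\[2pt]
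g\in\cO,\quad f+z^{-1}p_kg\in\cO&\text{for }\lambda_0=-k\in-\N,\\[2pt]
f\in\cO,\quad g-z^{-1}p_kf\in\cO&\text{for }\lambda_0=k\in\N,\\[2pt]
zf\in\cO,\quad f+g\in\cO&\text{for }\lambda_0=0 .
\end{array}
\]
\end{lem}

\begin{proof}
We exhibit holomorphic families $W,W':H\to C^\infty(Y)$ with two properties. First, the admissible germs are exactly the germs $Wa+W'b+r$ with $a,b\in\cM$ and $r\in\cM(\Cd)$. Second, for $a,b\in H$ the function $W_{\lambda_0}a+W'_{\lambda_0}b$ is flat only if $a=b=0$. Looking at the most singular Laurent coefficient of $(a,b,r)$, one then sees that $Wa+W'b+r$ is holomorphic if and only if $a$, $b$ and $r$ are.

For $\lambda_0\notin\Z$ take $W=V_{-\lambda}$ and $W'=V_\lambda$.

For $\lambda_0=-k$ take $W=V_{-\lambda}$ and $W'=V_\lambda-z^{-1}(V_{-\lambda}p_k+Z_k)$. The latter is holomorphic by \eqref{eq:resV}. By Lemma~\ref{lem:formal},
\[
W_{-k}a=x^{(\rho+k)/2}(a+o(1)),\qquad W'_{-k}b=x^{(\rho-k)/2}(b+o(1))\qquad(x\to0),
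\]
which gives the second property. The data of $Wa+W'b$ are $(a-z^{-1}p_kb,\,b)$. The case $\lambda_0=k$ follows by substituting $-\lambda$ for $\lambda$, which interchanges $f$ and $g$ and changes the sign of $z$.

For $\lambda_0=0$ take $W=V_\lambda$ and $W'=z^{-1}(V_{-\lambda}-V_\lambda)$. Then $W_0a=x^{\rho/2}(a+o(1))$ and $W_0'b=-x^{\rho/2}(b\log x+O(1))$. The data of $Wa+W'b$ are $(z^{-1}b,\,a-z^{-1}b)$.
\end{proof}

\begin{lem}\label{lem:dual}
\begin{enumerate}[label=\rm(\alph*)]
\item An admissible germ $w$ with $Pw\in\cO(\Cd)$ is holomorphic if and only if its data lie in $\cA$.
\item The operators $p_k$ are symmetric. If $f,g\in\cM$ and $\omega((f,g),(f',g'))$ is holomorphic for all $(f',g')\in\cA$, then $(f,g)\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose the data lie in $\cA$. Subtracting a holomorphic admissible germ with the same data leaves some $r\in\cM(\Cd)$ with $Pr$ holomorphic. If $r$ had a pole, its leading coefficient would be a non-zero flat solution of $P(\lambda_0)v=0$. This contradicts Lemma~\ref{lem:uc}. The converse is the definition of $\cA$.

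(b) By \eqref{eq:green}, $\omega$ is holomorphic on $\cA\times\cA$. At $\lambda_0=k$, applying this to $(a,z^{-1}p_ka)$ and $(b,z^{-1}p_kb)$ with $a,b\in H$ gives $\langle p_ka,b\rangle=\langle a,p_kb\rangle$.

For the second claim we test against elements built from arbitrary $a\in H$. For $\lambda_0\notin\Z$ use $(a,0)$ and $(0,a)$. For $\lambda_0=k$, the pair $(0,a)$ gives $f\in\cO$, and $(a,z^{-1}p_ka)$ gives $g-z^{-1}p_kf\in\cO$ by the symmetry of $p_k$. The case $\lambda_0=-k$ follows by reflection. For $\lambda_0=0$ the form $\omega$ carries the factor $2z$. Then $(0,a)$ gives $zf\in\cO$, and $(z^{-1}a,-z^{-1}a)$ gives $f+g\in\cO$.
\end{proof}

\subsection{The polar module of the resolvent}
Put
\[
\cA_-:=\{f\in\cM\mid(f,g)\in\cA\text{ for some }g\},\qquad\cL:=\{f\in\cM\mid(f,Sf)\in\cA\}.
\]

\begin{prop}\label{prop:key}
At every $\lambda_0\in\C$ the map $f\mapsto[Ef]$ induces an isomorphism of $\C[z]$-modules $\cA_-/\cL\to\Pol_{\lambda_0}(R)$. For $(f,g)\in\cA$ we have $\beta[Ef]=[Sf-g]$.
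\end{prop}

\begin{proof}
Let $w$ be a holomorphic admissible germ with data $(f,g)$. By \eqref{eq:key}, $[Ef]=-[RPw]$ lies in $\Pol_{\lambda_0}(R)$ and $\beta[Ef]=[Sf-g]$. Since $PEf=0$, Lemma~\ref{lem:dual}(a) shows that $[Ef]=0$ exactly when $f\in\cL$.

It remains to prove that the image $\mathcal N$, which consists of the classes $[RPw]$, is all of $\Pol_{\lambda_0}(R)$. As $R$ is symmetric,
\[
\big([Rh],[Rh']\big)\mapsto\Res_{\lambda_0}\int_Y(Rh)\,h'\qquad(h,h'\in\cO(\Cd))
\]
is a well-defined bilinear form on $\Pol_{\lambda_0}(R)$. This space is finite-dimensional by Proposition~\ref{prop:res}. So it suffices to show that a class $[Rh]$ orthogonal to $\mathcal N$ is zero.

Let $w$ be any holomorphic admissible germ. Orthogonality to $[RP(z^lw)]$ for all $l\ge0$ means that $\int_Y(Rh)Pw$ is holomorphic. The function $\int_YwP(Rh)=\int_Ywh$ is holomorphic too. By \eqref{eq:green} and Lemma~\ref{lem:dual}(b), the data of $Rh$ lie in $\cA$. By Lemma~\ref{lem:dual}(a), $Rh$ is holomorphic.
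\end{proof}

For $k\in\N$ choose a real orthonormal basis $\phi_1,\dots,\phi_d$ of $\cE_k$ and define
\[
\Pi_k:H\to H,\qquad\Pi_kf:=\sum_{i=1}^d\langle\beta_k\phi_i,f\rangle\,\beta_k\phi_i .
\]
By \eqref{eq:flat} and Lemma~\ref{lem:uc}, $\beta_k$ is injective on $\cE_k$. So $\Pi_k$ has rank $d=\dim\cE_k$ and image $\beta_k\cE_k$.

\begin{thm}\label{main}
Let $G$ be any group of real rank one and $\Gamma$ as in the introduction. Let $\lambda_0\in\C$ and $k\in\N$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\lambda_0\notin\Z$, or if $\lambda_0=-k$ and $\cE_k=0$, then the boundary value map \eqref{eq:beta} is an isomorphism of $\C[z]$-modules $\Pol_{\lambda_0}(R)\to\Pol_{\lambda_0}(S)$.
\item At $\lambda_0=k$ the scattering matrix has a simple pole with residue $p_k+\Pi_k$, which has infinite rank. The map $\beta_k$ is an isomorphism from $\im\Res_kR=\cE_k$ onto $\im\Pi_k$.
\item At $\lambda_0=-k$, with no assumption on $\cE_k$, we have
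\[
\Pol_{-k}(R)\cong\frac{\cO+z^{-1}p_kH}{S^{-1}\cO_0},\qquad\cO_0:=\{g\in\cO\mid\Pi_kg(-k)=0\}.
\]
Moreover $\Pol_{-k}(S)\subset\beta\Pol_{-k}(R)$, and
\begin{equation}\label{eq:defect}
m_R(-k)-m_S(-k)=\dim\cE_k-\dim\Pi_k(\ker p_k)+\dim\Pi_k(\ker(p_k+\Pi_k)).
\end{equation}
This number lies between $0$ and $2\dim\cE_k$.
\item At $\lambda_0=0$ the scattering matrix is holomorphic and the resolvent has at most a simple pole. The map $\beta_0$ is an isomorphism from $\im\Res_0R$ onto $\im(1+S_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Case 1: $\lambda_0\notin\Z$.} By Lemma~\ref{lem:lattice}, $\cA_-=\cO$ and $\cL=\{f\in\cO\mid Sf\in\cO\}$. So $f\mapsto[Sf]$ identifies $\cA_-/\cL$ with $\Pol_{\lambda_0}(S)$. Since $[Sf]=\beta[Ef]$, Proposition~\ref{prop:key} gives (i) in this case.

\emph{Case 2: $\lambda_0=k$.} Let $f\in H$, and let $w$ be a holomorphic admissible germ with data $(f,z^{-1}p_kf)$. By \eqref{eq:key}, $Sf=z^{-1}p_kf-\beta RPw$. By Proposition~\ref{prop:res} this has at most a simple pole, with residue
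\[
p_kf-\frac1{2k}\sum_{i=1}^d\beta_k\phi_i\int_Y\phi_i\,P(k)w_k .
\]
The germ $v:=V_\lambda\beta_k\phi_i+(\phi_i-V_k\beta_k\phi_i)$ is admissible by \eqref{eq:flat}. It is holomorphic, has data $(0,\beta_k\phi_i)$, and equals $\phi_i$ at $\lambda=k$. Applying \eqref{eq:green} to $v$ and $w$ and evaluating at $k$ gives $-\int_Y\phi_iP(k)w_k=2k\langle\beta_k\phi_i,f\rangle$. Thus $\Res_kS=p_k+\Pi_k$, and (ii) follows.

\emph{Case 3: $\lambda_0=-k$.} Write $p=p_k$, $\Pi=\Pi_k$ and $T:=S_{-\lambda}=S^{-1}$. By Case~2, $T+z^{-1}(p+\Pi)$ is holomorphic at $-k$. Lemma~\ref{lem:lattice} gives
\[
\cA_-=\cO+z^{-1}pH,\qquad\cL=\{Tg\mid g\in\cO,\ Tg+z^{-1}pg\in\cO\}=T\cO_0 .
\]
With Proposition~\ref{prop:key} this is the first claim of (iii). For $(f,g)\in\cA$ we have $g\in\cO$, so $\beta[Ef]=[Sf]$. As $\cO\subset\cA_-$, we get $\Pol_{-k}(S)\subset\beta\Pol_{-k}(R)$. Next, $\cO+T\cO=\cO+z^{-1}(p+\Pi)H$, and $f\mapsto[Sf]$ induces an isomorphism
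\begin{equation}\label{eq:polS}
\frac{\cO+z^{-1}(p+\Pi)H}{T\cO}\ \cong\ \frac{S\cO+\cO}{\cO}=\Pol_{-k}(S).
\end{equation}
If $\cE_k=0$, then $\Pi=0$ and the left side is $\cA_-/\cL$. This completes the proof of (i).

In general let $H_0:=\ker\Pi$, which has codimension $d$ in $H$, and put $\mathcal B:=\cO+z^{-1}pH_0$. Then $\mathcal B$ contains $T\cO_0$ and is contained in both $\cA_-$ and $\cO+T\cO$. Since $\dim T\cO/T\cO_0=d$, Proposition~\ref{prop:key} and \eqref{eq:polS} give
\begin{align*}
m_R(-k)&=\dim\mathcal B/T\cO_0+\dim pH/pH_0,\\
m_S(-k)+d&=\dim\mathcal B/T\cO_0+\dim(p+\Pi)H/pH_0 .
\end{align*}
For $Q=p$ and for $Q=p+\Pi$, the map $H/H_0\to QH/pH_0$ induced by $Q$ is onto. Its kernel is $(\ker Q+H_0)/H_0\cong\Pi(\ker Q)$. Hence $\dim QH/pH_0=d-\dim\Pi(\ker Q)$, and subtracting the two lines gives \eqref{eq:defect}. The bounds follow from $\operatorname{rank}\Pi=d$.

\emph{Case 4: $\lambda_0=0$.} By Lemma~\ref{lem:basic}, $S$ is holomorphic at $0$. Lemma~\ref{lem:lattice} gives $\cA_-=z^{-1}\cO$ and $\cL=\cO+z^{-1}\ker(1+S_0)$. So $\Pol_0(R)\cong H/\ker(1+S_0)$ is annihilated by $z$, and the pole is at most simple. For $b\in H$ we have $(z^{-1}b,-z^{-1}b)\in\cA$, and hence $\beta[E(z^{-1}b)]=[z^{-1}(1+S_0)b]$. This proves (iv).
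\end{proof}

\begin{rem}
If $\delta_\Gamma<\rho+1$, all $\cE_k$ vanish and (i) applies on $\C\setminus\N_0$. By (ii), every positive integer is a scattering pole, whether or not it is a resonance. If $\delta_\Gamma\ge\rho+1$, some of these points lie outside the physical half-plane, so they need separate treatment in the formulation of \cite{DH25} as well.
\end{rem}

\subsection{The negative integers}
The real hyperbolic literature counts the poles of the renormalized family $\tilde S_\lambda:=\Gam(\lambda)\Gam(-\lambda)^{-1}S_\lambda$.

\begin{cor}\label{cor}
For all $k\in\N$ we have, in $\N_0\cup\{\infty\}$,
\[
m_{\tilde S}(-k)+m_R(k)=m_R(-k)+\dim H/p_kH .
\]
\end{cor}

\begin{proof}
Near $-k$ the family $\tilde S$ is $z^{-1}S$ times a non-vanishing holomorphic function. In the notation of Case~3 we have $T\cO\subset z^{-1}\cO$, so $\Pol_{-k}(\tilde S)\cong z^{-1}\cO/T\cO$. Now compute the dimension of $z^{-1}\cO/T\cO_0$ in two ways, through the intermediate spaces $T\cO$ and $\cA_-$.
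\end{proof}

If $m_2=0$, then $p_k$ is elliptic and symmetric, so $\dim H/p_kH=\dim\ker p_k$. Corollary~\ref{cor} is then the formula of \cite{Gu05} and \cite[Prop.~2.1]{GN06} at $-k$.

\begin{rem}\label{rem:complex}
Let $X$ be the complex hyperbolic space of complex dimension $\rho\ge2$ and let $\Gamma$ be trivial. Holomorphic polynomials are harmonic and smooth on $\bX$. So they solve \eqref{eq:rec} for $\lambda=-\rho$, and their boundary values lie in $\ker p_\rho$. By symmetry $H/p_\rho H$ is infinite-dimensional. Thus $\tilde S$ has a pole of infinite rank at $-\rho$, and by Theorem~\ref{main}(ii) so does $S^{-1}$. The Gohberg--Sigal theory therefore applies to neither $S$ nor $\tilde S$ there, whereas Theorem~\ref{main}(i) does.
\end{rem}

Finally we show that the difference \eqref{eq:defect} can be non-zero.

\begin{exa}\label{ex}
Let $X$ be real hyperbolic $5$-space, so $\rho=2$. Let $\Gamma$ be a torsion-free cocompact lattice in $\mathrm{SO}_0(4,1)\subset\mathrm{SO}_0(5,1)$, with closed quotient $4$-manifold $\Sigma$. Then $Y=\R\times\Sigma$ with metric $dr^2+\cosh^2r\,g_\Sigma$, and we may take $x=\cosh^{-2}r$. Separation of variables leads to a P\"oschl--Teller operator, as for the cylinders in \cite{PP01}. Namely, on an eigenspace of $\Delta_\Sigma$ with eigenvalue $\kappa$,
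\[
x^{-1}P(\lambda)\,x=-\partial_r^2+\lambda^2-\frac{\nu(\nu+1)}{\cosh^2r},\qquad\nu(\nu+1)=2-\kappa .
\]
For $e\in\{0,1\}$ put $a=\frac12(\lambda-\nu+e)$, $b=\frac12(\lambda+\nu+1+e)$ and $c=\frac12+e$. The solution of parity $(-1)^e$ is $x^{\lambda/2}(\tanh r)^e\,{}_2F_1(a,b;c;1-x)$. By the connection formula, $S_\lambda$ acts on the corresponding boundary functions by the scalar
\[
\frac{\Gam(-\lambda)\,\Gam(a)\,\Gam(b)}{\Gam(\lambda)\,\Gam(c-a)\,\Gam(c-b)} .
\]
At $\lambda=-1$ the sum $a+b$ is not an integer. So $\Gam(a)\Gam(b)$ has at most a simple pole, and it is cancelled by $1/\Gam(\lambda)$. These boundary functions span a dense subspace of $H$, so $S_\lambda$ is holomorphic at $-1$.

On the other hand, for $\kappa=0$ we have $\nu=1$, and the Green function of the above operator is
\[
\frac{e^{-\lambda(r-r')}(\lambda+\tanh r)(\lambda-\tanh r')}{2\lambda(\lambda^2-1)}\qquad(r\ge r').
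\]
Its residue at $\lambda=-1$ is $(4\cosh r\cosh r')^{-1}\ne0$. Thus $-1$ is a resonance but not a scattering pole. In accordance with Theorem~\ref{main}, the space $\cE_1$ is non-zero: it contains $\cosh^{-3}r$.
\end{exa}

\end{document}
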